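\documentclass[11pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Pk}{\mathcal{P}_k}
\newcommand{\hf}{\tfrac12}
\newcommand{\mn}{\medskip\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Blockers for Simple Paths of Arbitrary Length in Convex Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{blocker} for a family of subgraphs of the complete convex geometric graph $CK(n)$ is a minimum-size set of edges that meets all members of the family. Keller and Perles described the blockers for simple (i.e., non-crossing) Hamiltonian paths, first for even $n$ and then for odd $n$. In this paper we characterize the blockers for simple paths with $k$ edges, for all $n$ and all $1 \leq k \leq n-1$. They have $\lceil n(n-k)/2 \rceil$ edges, and they are exactly the sets read off from $n \times (k-1)$ tables that obey three local conditions. We also show that the number of blockers is $(n/t)^{(t-1)n/2}$ up to a factor of $2^{O(tn)}$, where $t=\min(k,n-k)$. Thus, apart from the trivial case $k=1$, the Hamiltonian case is the only one with at most exponentially many blockers.
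\end{abstract}

\section{Introduction}

A convex geometric graph is a graph drawn with straight-line edges on the vertices of a convex polygon. It is \emph{simple} if no two of its edges cross. We denote by $G=CK(n)$ the complete convex geometric graph on $n \geq 3$ vertices.
\begin{definition}
Let $\F$ be a family of subgraphs of $G$. A set $B \subset E(G)$ is a \emph{blocking set} for $\F$ if every member of $\F$ uses an edge of $B$. The blocking sets of minimum size are the \emph{blockers} for $\F$.
\end{definition}
The complements of the blockers are the extremal graphs in the Tur\'{a}n-type problem for $\F$ (see~\cite{BKV03} for problems of this kind). Keller and Perles showed that for even $n$, the blockers for simple perfect matchings are certain caterpillars~\cite{KP12}, and that the blockers for simple Hamiltonian paths (SHPs) are the same caterpillars~\cite{KP16}. In~\cite{KP18} they treated SHPs for odd $n$. Here the caterpillars (Class~A) are joined by a second class, in which the boundary path misses one edge (Class~B).

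\medskip

We consider the family $\Pk$ of all simple paths with $k$ edges, for any $1 \leq k \leq n-1$. By a theorem of Perles (see~\cite[Theorem~1.3]{FJKMV20}), a convex geometric graph with more than $(k-1)n/2$ edges contains a member of $\Pk$, and even a zig-zag one. This bound is attained by disjoint cliques when $k$ divides $n$, and by Kupitz's graphs without $(k+1)/2$ disjoint edges when $k$ is odd~\cite{K79}. More extremal examples appear in~\cite{KP14}. F\"{u}redi, Jiang, Kostochka, Mubayi and Verstra\"{e}te~\cite{FJKMV20} raise the problem of finding the exact extremal function and the extremal examples for zig-zag paths, in graphs and in hypergraphs. Related questions for linearly ordered graphs are studied in~\cite{dC26,KLPSY26}.

In this paper we extend the characterization of blockers from $k=n-1$ to all $k$, and estimate their number. The statement requires some terminology.

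\medskip

Label the vertices clockwise by the integers modulo $n$. A \emph{$k$-table} is a system of integers
\[
u<f_1(u) \leq f_2(u) \leq \ldots \leq f_{k-1}(u)<u+n \qquad (u \in \mathbb{Z}),
\]
with $f_i(u+n)=f_i(u)+n$. In other words, each vertex $u$ has a \emph{row} of $k-1$ other vertices, listed clockwise from $u$, with repetitions allowed. For $u<v<u+n$, the entry $f_i(u)$ \emph{precedes} the vertex $v$ if $f_i(u)<v$, and \emph{follows} it if $f_i(u)>v$. The \emph{weight} of an edge $\{u,v\}$ is the number of occurrences of $v$ in row $u$ plus the number of occurrences of $u$ in row $v$. An edge is \emph{heavy} if its weight is at least $2$, and \emph{light} otherwise. We call the table \emph{admissible} if the following hold.
\begin{itemize}
\item[(T0)] Every edge has weight $0$ or $2$, except for at most one edge, of weight $1$ or $3$.
\item[(T1)] If $\{u,v\}$ is heavy, then the entries that precede $v$ in row $u$ and the entries that precede $u$ in row $v$ number at most $k-2$ in total. The same holds with `follow' in place of `precede'.
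\item[(T2)] If $u<v<u+n$ and $\{u,v\}$ is heavy, then $f_{i+1}(u) \leq f_i(v)$ for $1 \leq i \leq k-2$.
\end{itemize}

Our main result is:
\begin{theorem}\label{Thm:Main}
Let $1 \leq k \leq n-1$. A set of edges of $CK(n)$ is a blocker for $\Pk$ if and only if it is the set of light edges of an admissible $k$-table. Every blocker has $\lceil n(n-k)/2 \rceil$ edges. Unless $n$ is odd and $k$ is even, the exceptional edge in {\rm (T0)} does not occur, and the correspondence between blockers and admissible tables is one-to-one.
\end{theorem}

Informally, (T0) and (T1) say that every entry is either returned or doubled. A non-exceptional edge $\{u,v\}$ outside the blocker arises in one of two ways (up to exchanging $u$ and $v$):
\begin{enumerate}
\item $v$ is in place $i$ of row $u$, and $u$ is in place $k-i$ of row $v$.
\item $v$ is in places $i,i+1$ of row $u$, and $u$ lies strictly between the entries in places $k-i-1$ and $k-i$ of row $v$.
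\end{enumerate}
For example, for $n=5$ and $k=4$, the rows $(2,3,4)$, $(3,4,4)$, $(4,4,5)$, $(4,5,6)$, $(5,6,8)$ of the vertices $0,\ldots,4$ form an admissible table. Its exceptional edge is $\{1,4\}$, and its light edges form the boundary path $\langle 0,1,2,3 \rangle$.

\medskip

For $k=n-1$ the conditions can be solved, and the solutions form a short list of shapes. One would like such a list for every $k$. However, for even $n$ and $k=n-3$, the boundary of the polygon together with one \emph{arbitrary} diagonal in each odd direction is already a blocker. (The direction of $\{u,v\}$ is $u+v \bmod n$. A simple path on $n-2$ vertices that has no boundary edges must consist of all diagonals in two adjacent directions.) Our second theorem measures this freedom for all $k$. Throughout the paper, logarithms are to base $2$ and implied constants are absolute.

\begin{theorem}\label{Thm:Count}
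Let $b(n,k)$ be the number of blockers for $\Pk$ in $CK(n)$, and let $t=\min(k,n-k)$. Then
\[
\log b(n,k)=\frac{(t-1)n}{2}\log\frac{n}{t}+O(tn).
\]
Moreover, if $n$ is sufficiently large, then $\log b(n,k)=\Theta(tn\log(n/t))$ for all $2 \leq k \leq n-2$.
\end{theorem}

Thus there are $2^{O(n)}$ blockers for SHPs, but $n^{n/2+o(n)}$ blockers for the simple paths that miss a single vertex. When $t$ is proportional to $n$, the theorem gives only the order of magnitude of $\log b(n,k)$, and we do not know the leading constant.

\medskip

In Section~\ref{sec:table} we associate an admissible table with each blocking set of size $\lceil n(n-k)/2 \rceil$. In Section~\ref{sec:converse} we prove the converse and construct admissible tables, which completes the proof of Theorem~\ref{Thm:Main}. The same argument characterizes the blockers for zig-zag paths (Remark~\ref{Rem:Zigzag}). In Section~\ref{sec:ham} we show how the theorem of~\cite{KP18} follows from our characterization. Theorem~\ref{Thm:Count} is proved in Section~\ref{sec:count}.

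\section{Notations and Basic Observations}

Put $d=n-k$. Throughout, $B$ is a set of edges and $H=E(G) \setminus B$. Blocking sets and blockers are for $\Pk$.

An \emph{arc} is an interval of integers $[u,v]$ with $0 \leq v-u \leq n-1$. Its \emph{length} is $v-u$ and its \emph{sum} is $u+v$. If $u<v$, the arc \emph{represents} the edge $\{u,v\}$, and it is a \emph{$B$-arc} or an \emph{$H$-arc} according to the set that contains this edge. Up to translation by multiples of $n$, every edge is represented by two arcs, $[u,v]$ and $[v,u+n]$.

A \emph{rooted arc} is an arc together with a choice of a side, left or right. The endpoint on that side is the \emph{root}. (An arc of length $0$ also gives two rooted arcs.) All functions $\Phi$ on rooted arcs will be integer-valued and invariant under translation by $n$. We write $L(u,v)$ and $R(u,v)$ for the values of $\Phi$ on $[u,v]$ rooted on the left and on the right, respectively.

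The left-rooted arc $[u,v]$ and the right-rooted arc $[v+1,u+n]$ are \emph{complementary}. They share only their root, and together they cover all vertices. The complement of $A$ is denoted $A^c$. We call $\Phi$ \emph{balanced} if $\Phi(A)+\Phi(A^c)=d$ for all $A$.

\begin{definition}
A function $\Phi=(L,R)$ is a \emph{potential} for $B$ if it vanishes on arcs of length $0$, and for every arc $[u,v]$ with $u<v$:
\begin{itemize}
\item[{\rm (P1)}] $L(u,v) \leq L(u,v-1)+1$ and $R(u,v) \leq R(u+1,v)+1$.
\item[{\rm (P2)}] If $\{u,v\} \in H$, then $L(u,v) \leq R(u+1,v)$ and $R(u,v) \leq L(u,v-1)$.
\item[{\rm (P3)}] If $\{u,v\} \in H$, then $L(u,x) \leq L(v,x)+v-u-1$ for $v \leq x<u+n$, and $R(x,v) \leq R(x,u)+v-u-1$ for $v-n<x \leq u$.
\end{itemize}
\end{definition}

The \emph{waste} $\Phi^*(A)$ is the least number of vertices of $A$ missed by a simple path in $H$ that starts at the root of $A$ and stays in $A$. (A single vertex counts as a path.)

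\begin{observation}\label{Obs:Waste}
The waste is a potential for $B$, and every potential $\Phi$ for $B$ satisfies $\Phi \leq \Phi^*$.
\end{observation}

\begin{proof}
A non-trivial simple path from $u$ in $[u,x]$ consists of an edge $\{u,v\}$ and a simple path from $v$ that lies either in $[u+1,v]$ or in $[v,x]$. Conversely, every such concatenation is simple. This fact and its mirror image give (P2) and (P3) for $\Phi^*$, and (P1) is clear.

For the second assertion we use induction on the length. The trivial path misses $x-u \geq L(u,x)$ vertices, by (P1). A path that continues in $[u+1,v]$ misses at least $R(u+1,v)+x-v \geq L(u,x)$ vertices, by (P2) and (P1). A path that continues in $[v,x]$ misses at least $v-u-1+L(v,x) \geq L(u,x)$ vertices, by (P3). The argument for $R$ is symmetric.
\end{proof}

Optimal paths for $A$ and $A^c$ together form a simple path with $n-\Phi^*(A)-\Phi^*(A^c)$ vertices. Hence, if $B$ is a blocking set, then
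\begin{equation}\label{Eq:Complement}
\Phi^*(A)+\Phi^*(A^c) \geq d \qquad \mbox{for all } A.
\end{equation}

Given a potential, define the \emph{excess} of an arc $[u,v]$, $u<v$, to be
\[
L(u,v-1)+R(u+1,v)-L(u,v)-R(u,v)+\begin{cases} 2, & \{u,v\} \in B,\\ 0, & \{u,v\} \in H. \end{cases}
\]
It is non-negative by (P1) and (P2), and it is zero exactly when
\begin{equation}\label{Eq:Recursion}
\big(L(u,v),R(u,v)\big)=\begin{cases} \big(L(u,v-1)+1,\ R(u+1,v)+1\big), & \{u,v\} \in B,\\ \big(R(u+1,v),\ L(u,v-1)\big), & \{u,v\} \in H. \end{cases}
\end{equation}
The sum of the excesses of all arcs, up to translation, telescopes to
\begin{equation}\label{Eq:Excess}
4|B|-\sum_{u=0}^{n-1}\big(L(u,u+n-1)+R(u,u+n-1)\big).
\end{equation}
For the waste of a blocking set this is at most $4|B|-2nd$, by~\eqref{Eq:Complement}. So we recover Perles' bound:

\begin{observation}\label{Obs:Perles}
Every blocking set has at least $\lceil nd/2 \rceil$ edges.
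\end{observation}

Next we describe a way to make a function balanced. A \emph{rule} is an inequality of the form $\Phi(A) \leq \Phi(A')+\omega$, where $\omega \geq 0$ and $A'$ has smaller length than $A$. Its \emph{dual} is the rule $\Phi(A'^c) \leq \Phi(A^c)+\omega$. A balanced function satisfies a rule if and only if it satisfies its dual. The system (P1)--(P3) is closed under duality. Indeed, duality exchanges the two kinds of rules in (P1), exchanges the two kinds in (P3), and takes each rule of (P2) for $[u,v]$ to the same rule for $[v,u+n]$.

Call a rooted arc \emph{short} if its length is less than $(n-1)/2$, or if its length equals $(n-1)/2$ and it is left-rooted. Otherwise call it \emph{long}. Exactly one of $A,A^c$ is short. The \emph{folding} of a function $F$ is the balanced function $\widehat F$ that agrees with $F$ on the short arcs.

\begin{observation}\label{Obs:Fold}
Let $\mathcal{S}$ be a set of rules that is closed under duality. Suppose that $F$ satisfies each rule of $\mathcal{S}$ in which $A'$ is short, and that $F(A)+F(A^c) \geq d$ whenever the arc $A$ of such a rule is long. Then $\widehat F$ satisfies all rules of $\mathcal{S}$.
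\end{observation}

\begin{proof}
If $A'$ is short, then $\widehat F(A) \leq F(A) \leq F(A')+\omega=\widehat F(A')+\omega$. If $A'$ is long, then so is $A$. Hence $A^c$ is short, and the first case applies to the dual rule.
\end{proof}

Finally, we arrange the rooted arcs in \emph{zig-zags}. For $\tau \in \mathbb{Z}+\hf$, let $Z_\tau$ consist of the left-rooted arcs of sum $\tau-\hf$ and the right-rooted arcs of sum $\tau+\hf$, ordered by length. It contains one arc of each length $\lambda=0,\ldots,n-1$, and we call $(\tau,\lambda)$ the \emph{coordinates} of that arc. Each arc of $Z_\tau$ is obtained from the previous one by adding its root, and the represented edges form a zig-zag SHP. Translation by $n$ adds $2n$ to $\tau$, and the complement of $(\tau,\lambda)$ is $(\tau+n,n-1-\lambda)$. In these terms, (P2) says that along $Z_\tau$ a potential can increase only at a $B$-arc.

\section{The Table of a Blocker}
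\label{sec:table}

In this section we show that every blocking set has a balanced potential, and that a balanced potential is the same thing as a table.

\begin{proposition}\label{Prop:Balanced}
$B$ is a blocking set if and only if it has a balanced potential.
\end{proposition}

\begin{proof}
If $B$ is a blocking set, then the folding of $\Phi^*$ is a potential, by~\eqref{Eq:Complement} and Observations~\ref{Obs:Waste} and~\ref{Obs:Fold}. Conversely, a balanced potential equals $d$ on the arcs of length $n-1$. By Observation~\ref{Obs:Waste}, every simple path in $H$ then misses at least $d$ vertices, and so has at most $k-1$ edges.
\end{proof}

Given a $k$-table, let $N_u[x,y]$ be the number of entries of row $u$ that lie in $[x,y]$ modulo $n$, and put
\begin{equation}\label{Eq:Table}
L(u,v)=v-u-N_u[u,v], \qquad R(u,v)=v-u-N_v[u,v].
\end{equation}

\begin{proposition}\label{Prop:Dictionary}
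Formula~\eqref{Eq:Table} is a bijection between the $k$-tables in which the inequalities of {\rm (T1)} and {\rm (T2)} hold for every edge of $H$, and the balanced potentials for $B$.
\end{proposition}

\begin{proof}
The function~\eqref{Eq:Table} vanishes on arcs of length $0$ and satisfies (P1). It is balanced, since $(n-1)-(k-1)=d$. Conversely, a function with these three properties comes from a unique table. Namely, each $x$ with $u<x<u+n$ must occur $L(u,x-1)+1-L(u,x) \geq 0$ times in row $u$, and these numbers add up to $n-1-d=k-1$.

It remains to translate (P2) and (P3) for an $H$-arc $[u,v]$. Since each row has $k-1$ entries, the two inequalities of (P2) become
\[
N_u[v+1,u+n]+N_v[u+1,v] \leq k-2, \qquad N_u[u,v-1]+N_v[v,u+n-1] \leq k-2.
\]
These are the inequalities of (T1). By duality, only the first half of (P3) has to be considered. It becomes
\begin{equation}\label{Eq:Straight}
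N_u[u,x]>N_v[v,x] \qquad (v \leq x<u+n).
\end{equation}
Assume~\eqref{Eq:Straight}, and let $1 \leq i \leq k-2$. If $f_i(v)<u+n$, then taking $x=f_i(v)$ gives $f_{i+1}(u) \leq f_i(v)$. Otherwise this inequality is trivial. Conversely, assume (T1) and (T2), and let $i=N_v[v,x]$. By (T1) we have $i \leq k-2$ and $f_1(u) \leq v$. The latter gives~\eqref{Eq:Straight} if $i=0$. If $i>0$, then~\eqref{Eq:Straight} follows from $f_{i+1}(u) \leq f_i(v) \leq x$.
\end{proof}

\begin{proposition}\label{Prop:Necessity}
A blocking set $B$ of size $\lceil nd/2 \rceil$ is the set of light edges of an admissible $k$-table. If $nd$ is even, this table is unique and has no exceptional edge.
\end{proposition}

\begin{proof}
Take a table given by Propositions~\ref{Prop:Balanced} and~\ref{Prop:Dictionary}. For $\{u,v\} \in H$, the two inequalities of (T1) account for at most $2k-4$ of the $2k-2$ entries in rows $u$ and $v$. The other entries contribute to the weight of $\{u,v\}$, so this edge is heavy. The total weight is $n(k-1)$, and $|H|=\binom n2-\lceil nd/2 \rceil=\lfloor n(k-1)/2 \rfloor$. After weight $2$ is assigned to each edge of $H$, one unit remains if $nd$ is odd, and nothing remains if $nd$ is even. Hence (T0) holds, and the heavy edges are exactly the edges of $H$.

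Suppose that $nd$ is even. Any admissible table whose set of light edges is $B$ gives a balanced potential for $B$, and by~\eqref{Eq:Excess} its total excess is $4|B|-2nd=0$. So~\eqref{Eq:Recursion} holds for all arcs. This determines the potential, and thus the table.
\end{proof}

\section{Proof of the Converse Direction}
\label{sec:converse}

We first check that every admissible table gives a blocker, and then show that admissible tables exist.

\subsection{The light edges of an admissible table form a blocker}

\begin{proposition}\label{Prop:Sufficiency}
The set $B$ of light edges of an admissible $k$-table is a blocker, of size $\lceil nd/2 \rceil$.
\end{proposition}

\begin{proof}
By Propositions~\ref{Prop:Dictionary} and~\ref{Prop:Balanced}, $B$ is a blocking set. By (T0) there are $\lfloor n(k-1)/2 \rfloor$ heavy edges, so $|B|=\lceil nd/2 \rceil$. This is the minimum, by Observation~\ref{Obs:Perles}.
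\end{proof}

\subsection{A family of admissible tables}

We perturb the familiar graph of longest diagonals (cf.~\cite{K79,KP14}), leaving enough freedom for use in Section~\ref{sec:count}. Let $\Pi(N,w)$ be the number of permutations $\pi$ of $\{0,\ldots,N-1\}$ with $|\pi(u)-u|<w$ for all $u$.

\begin{proposition}\label{Prop:Bands}
Let $2 \leq k \leq n-2$, and let $w_1,\ldots,w_{k-1}$ be positive integers with $w_i=w_{k-i}$. Suppose that
\begin{equation}\label{Eq:Bands}
a:=\lfloor d/2 \rfloor+1-\sum_{i=1}^{k-1}(w_i-1) \geq 4\max_i w_i-2.
\end{equation}
Then admissible $k$-tables exist, and $b(n,k) \geq \prod_{i<k/2}\Pi(n,w_i)$. If $k$ is even, this bound may be multiplied by $\Pi(\lfloor n/2 \rfloor,w_{k/2})$.
\end{proposition}

\begin{proof}
The interval $[a,n-a]$ contains $\sum_i(2w_i-1)$ integers if $d$ is even, and one more if $d$ is odd. Split it into consecutive intervals $J_1,\ldots,J_{k-1}$ with $|J_i|=2w_i-1$, with the following adjustment for odd $d$: if $k$ is even, $J_{k/2}$ gets one more element, and if $k$ is odd, $n/2$ is left out. Then $J_{k-i}=n-J_i$, and by~\eqref{Eq:Bands}, $\max J_{i+1}-\min J_i \leq a$.

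For each $i<k/2$ choose a permutation $\pi_i$ counted by $\Pi(n,w_i)$, and let $z_i$ be the midpoint of $J_i$. Put $f_i(u)=\pi_i(u)+z_i$ for $0 \leq u<n$, extend $f_i$ to a bijection of $\mathbb{Z}$ by $f_i(u+n)=f_i(u)+n$, and put $f_{k-i}(v)=f_i^{-1}(v)+n$. If $k$ is even, let $m=\lfloor n/2 \rfloor$, choose $\pi$ counted by $\Pi(m,w_{k/2})$, and match $u$ with $m+\pi(u)$ for $0 \leq u<m$. The middle entry of each row is the matched vertex. If $n$ is odd, the unmatched vertex $n-1$ gets the middle entry $n-1+m$.

We have $f_i(u)-u \in J_i$ for all $i$ and $u$, so the rows are strictly increasing. Apart from the middle entry of the unmatched vertex, which gives an edge of weight $1$, a vertex $v$ is in place $i$ of row $u$ if and only if $u$ is in place $k-i$ of row $v$. This gives (T0) and (T1). If $u<v<u+n$ and $\{u,v\}$ is heavy, then $v \geq u+a$, and so
\[
f_{i+1}(u) \leq u+\max J_{i+1} \leq v+\min J_i \leq f_i(v).
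\]
This is (T2). Different choices give different blockers, since $u$ is joined by a heavy edge to at most one vertex of $u+J_i$, namely $f_i(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
There is a blocking set of size $\lceil nd/2 \rceil$. For $2 \leq k \leq n-2$, take all $w_i=1$ in Proposition~\ref{Prop:Bands}. For $k=1$, take $E(G)$. For $k=n-1$, a boundary path with $\lceil n/2 \rceil$ edges meets every SHP~\cite{KP16,KP18}. By Observation~\ref{Obs:Perles}, all blockers have this size. The theorem now follows from Propositions~\ref{Prop:Necessity} and~\ref{Prop:Sufficiency}, as $nd$ is odd exactly when $n$ is odd and $k$ is even.
\end{proof}

\begin{remark}\label{Rem:Zigzag}
Call a path $\langle x_0,\ldots,x_k \rangle$ a zig-zag path if its vertices appear in the cyclic order $x_0,x_2,x_4,\ldots,x_3,x_1$, in either orientation. (For even $k$, these are exactly the $k$-zigzags of~\cite{FJKMV20}.) The blockers for the zig-zag paths with $k$ edges are the sets of light edges of the $k$-tables that satisfy {\rm (T0)} and {\rm (T1)}. To see this, define the waste using only paths in which each vertex from the third on lies between the previous two, and omit {\rm (P3)} and {\rm (T2)} throughout. Two such paths in complementary arcs form a zig-zag path, so~\eqref{Eq:Complement} still holds. Every zig-zag path is such a path in some rooted arc of length $n-1$, so Proposition~\ref{Prop:Balanced} still holds. The rest of the proof is unchanged.
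\end{remark}

\section{The Hamiltonian Case}
\label{sec:ham}

In this section $d=1$ and $m=\lceil n/2 \rceil$. We solve the conditions on a balanced potential, and arrive at the two classes found by Keller and Perles.

Up to rotation, every blocker for SHPs consists of one edge in each of the directions $1,3,\ldots,2m-1$ modulo $n$. (This is an elementary first step in Section~2 of~\cite{KP16} and of~\cite{KP18}.) Let $B$ be any set of this form. For each integer $s$ there is at most one $B$-arc of sum $s$. If there is one, we call $s$ \emph{occupied}, and denote the right endpoint of that arc by $v(s)$. Consecutive occupied sums differ by $2$, except that for odd $n$ they differ by $1$ once in each period of length $n$.

\begin{proposition}\label{Prop:Ham}
$B$ is a blocker if and only if for all consecutive occupied sums $s<s'$, at most $2-(s'-s)$ of the boundary edges $\{y,y+1\}$ with $v(s')-1 \leq y \leq v(s)$ lie outside $B$.
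\end{proposition}

\begin{proof}
We use Proposition~\ref{Prop:Balanced}. If $\Phi$ is a balanced potential, then so is $\min(1,\max(0,\Phi))$, so we consider only the values $0$ and $1$. Then (P1) is automatic, and so is (P3) for $v-u \geq 2$. Put $r_\tau(y)=R(\tau+\hf-y,y)$, and extend $r_\tau$ by $0$ to the left of its domain and by $1$ to the right. By duality, what remains of (P3) is
\begin{equation}\label{Eq:Ham}
r_{\tau+1}(y+1) \leq r_\tau(y) \qquad \mbox{for all } \tau, \mbox{ whenever } \{y,y+1\} \in H.
\end{equation}

By (P2), on each zig-zag $\Phi$ equals $0$ before the first $B$-arc and $1$ from the last $B$-arc on. If there are two $B$-arcs, the values from the first up to (but excluding) the second form an arbitrary non-increasing sequence. So for an occupied $s$ we have $r_{s-1/2}(y)=\mathbf{1}[y \geq v(s)]$ unless $s-1$ is occupied, and $r_{s+1/2}(y)=\mathbf{1}[y>v(s)]$ unless $s+1$ is occupied. If neither $s-1$ nor $s+1$ is occupied, then~\eqref{Eq:Ham} holds for $\tau=s-\hf$. The other values of $\tau$ are covered by two cases.

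\mn \emph{Case~1: $s'=s+2$ and $\tau=s+\hf$.} Here~\eqref{Eq:Ham} reads $\mathbf{1}[y+1 \geq v(s')] \leq \mathbf{1}[y>v(s)]$. It fails exactly when $v(s')-1 \leq y \leq v(s)$.

\mn \emph{Case~2: $s'=s+1$ and $\tau=s \pm \hf$.} Write $r=r_{s+1/2}$. Here~\eqref{Eq:Ham} requires $r(y+1)=0$ if $y<v(s)$, and $r(y)=1$ if $y \geq v(s')$.

If $v(s')>v(s)$, then the $B$-arc of sum $s$ comes first on $Z_{s+1/2}$. These requirements then concern only forced values, and they hold. So does the condition in the statement.

If $v(s') \leq v(s)$, then the $B$-arc of sum $s'$ comes first. Now $r$ is $0$ below $v(s')$, is $1$ above $v(s)$, and is an arbitrary non-increasing function on $[v(s'),v(s)]$. The requirements can be met if and only if at most one $y \in [v(s')-1,v(s)]$ has $\{y,y+1\} \in H$.

The complementary zig-zags $Z_{s+1/2}$ and $Z_{s+n+1/2}$ meet the two edges in opposite orders. Hence a choice is needed on only one of them, and it can be transferred to the other by balancing.
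\end{proof}

Now let $n=2m-1$. Write the $B$-arc of sum $2i-1$ as $e_i=[u_i,v_i]=[i-1-\epsilon_i,i+\epsilon_i]$, where $1 \leq i \leq m$ and $0 \leq \epsilon_i \leq m-2$. The boundary edges of $B$ are given by the $e_i$ with $\epsilon_i=0$, and so they lie in $[0,m]$. Applied to the arcs $[u_i,v_i]$ and $[v_i,u_i+n]$, Proposition~\ref{Prop:Ham} gives the following conditions.
\begin{enumerate}
\item[(a)] For $i<m$: if $\epsilon_i \geq \epsilon_{i+1}$ then $B$ includes the boundary path $\langle v_{i+1}-1,\ldots,v_i+1 \rangle$, and if $\epsilon_i \leq \epsilon_{i+1}$ then $B$ includes $\langle u_{i+1}-1,\ldots,u_i+1 \rangle$.
\item[(b)] $B$ misses at most one edge of $\langle v_1-1,\ldots,u_m+1 \rangle$.
\item[(c)] $B$ misses at most one edge of $\langle u_1+n-1,\ldots,v_m+1 \rangle$. As this path lies in $[m,n]$, the condition means that $\epsilon_1+\epsilon_m \leq m-2$.
\end{enumerate}
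By (a), $B$ has a boundary edge. Let $e_{\alpha+1}$ and $e_{m-\delta}$ be the first and the last of them. For $i \leq \alpha$ we have $\{u_i,u_i+1\} \notin B$. Hence, if $\alpha>0$, condition (a) for these $i$ says that $\epsilon_1>\ldots>\epsilon_\alpha>0$ and $\langle \alpha,\ldots,v_1+1 \rangle \subset B$. Likewise, if $\delta>0$, condition (a) for $i \geq m-\delta$ says that $0<\epsilon_{m-\delta+1}<\ldots<\epsilon_m$ and $\langle u_m-1,\ldots,m-\delta \rangle \subset B$. Then (b) says that $B$ misses at most one edge of $\langle \alpha,\ldots,m-\delta \rangle$. If it misses $\{h-1,h\}$, then (a) for $i=h-1,h$ says that $e_h$ joins internal vertices of the two remaining boundary paths. These are the conditions that define Class~A (no missing edge) and Class~B (one missing edge) in~\cite{KP18}.

\section{The Number of Blockers}
\label{sec:count}

The main work in Theorem~\ref{Thm:Count} concerns small $d$. A blocker has about $dn/2$ edges. We show that about $n/2$ of them can always be specified by $O(n)$ bits, and then construct blockers in which the remaining edges are chosen almost freely.

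\subsection{The rigid part of a blocker}

The following proposition shows what survives, for $d \geq 2$, of the monotone arrangement of diagonals in the Hamiltonian case.

\begin{proposition}\label{Prop:Rigid}
Let $d \geq 2$. There is a family of $2^{O(n)}$ sets of edges, each of size at least $n/2-O(1)$, such that every blocker includes one of them.
\end{proposition}

\begin{proof}
Let $B$ be a blocker. In this proof, $L$ and $R$ denote the waste. By~\eqref{Eq:Excess}, the total excess is at most $2$. Call an arc \emph{irregular} if its excess is positive, and call $\tau$ \emph{regular} if $Z_\tau$ contains no irregular arc. Up to translation there are at most two irregular arcs, so all but at most four values of $\tau$ modulo $2n$ are regular.

Let $e_\tau=[u_\tau,v_\tau]$ be the first $B$-arc on $Z_\tau$. It exists and has length at most $k \leq n-2$, since $B$ is a blocking set. The waste vanishes on the arcs of $Z_\tau$ before $e_\tau$. If $\tau$ is regular, then by~\eqref{Eq:Recursion} it is positive on all the other arcs of $Z_\tau$.

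Call a boundary edge $\{y,y+1\}$ \emph{open} if it is in $H$ and shares no vertex with an edge represented by an irregular arc. Call it \emph{closed} if it is in $B$ and both $2y+\hf$ and $2y+\tfrac32$ are regular. All but $O(1)$ boundary edges are open or closed. Let $\kappa$ be the number of closed ones.

\begin{claim}\label{Cl:Monotone}
Let $\{y,y+1\}$ be open and let $\tau'$ be regular. If $\tau<\tau'$ and $v_\tau>y$, then $v_{\tau'}>y$. If $\tau>\tau'$ and $u_\tau \leq y$, then $u_{\tau'} \leq y$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{Cl:Monotone}]
By symmetry, it suffices to prove the first assertion. It is clear if $\tau'>2y$, so assume $\tau<\tau'<2y$. Put $u=\tau+\hf-y$ and $u'=\tau'-\hf-y$. Then $u_\tau<u \leq u'<y$. The right-rooted arc $[u,y]$ lies on $Z_\tau$ before $e_\tau$, so $R(u,y)=0$.

Suppose that $R(x,y)=0$, where $u \leq x<y$. By (P3), $R(x,y+1)=0$. The arcs $[x,y+1]$ and $[x,y]$ satisfy~\eqref{Eq:Recursion}, because $\{y,y+1\}$ is open. An arc that satisfies~\eqref{Eq:Recursion} and has zero waste from one of its ends is an $H$-arc. So we obtain first $L(x,y)=0$, and then $R(x+1,y)=0$.

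By induction, $R(u',y+1)=0$. The right-rooted arc $[u',y+1]$ lies on $Z_{\tau'}$. As $\tau'$ is regular, this arc comes before $e_{\tau'}$, and hence $v_{\tau'}>y$.
\end{proof}

Consider the regular values of $\tau$ for which the arc of length $1$ on $Z_\tau$ does not represent a closed edge. Modulo $2n$, there are $2n-2\kappa-O(1)$ of them. We call such a $\tau$ \emph{anchored} if an endpoint of $e_\tau$ lies on a boundary edge that is not closed, and \emph{free} otherwise.

\begin{claim}\label{Cl:Free}
Modulo $2n$, at most $2\kappa+O(1)$ values of $\tau$ are free.
\end{claim}

\begin{proof}[Proof of Claim~\ref{Cl:Free}]
If $\kappa=0$, no value is free. Otherwise, define a \emph{run} to be a maximal interval $[p,q]$, $p<q$, that contains no closed boundary edge. For a free $\tau$, the arc of length $1$ on $Z_\tau$ lies in a run $[p,q]$. Then $2p<\tau<2q$, $u_\tau<p$ and $v_\tau>q$. The runs with no open edge have $O(1)$ edges in total, so we may ignore the $O(1)$ values of $\tau$ that belong to them.

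Suppose that $\tau>p+q$, and put $y=\tau-\hf-p$. Then $q \leq y<v_\tau$. The edge $\{q,q+1\}$ is closed, so $\tau'=2q+\hf$ is regular and $v_{\tau'}=q+1$. By Claim~\ref{Cl:Monotone}, no edge $\{z,z+1\}$ with $q \leq z \leq y$ is open. Thus $\{y,y+1\}$ is not open, and $[p,q]$ is the run that contains the last open edge before it. It follows that $y$ determines $p$, and hence $\tau$. There are $\kappa+O(1)$ boundary edges that are not open, so there are at most that many such values of $\tau$. The values with $\tau<p+q$ are counted symmetrically.
\end{proof}

Let $B_0 \subset B$ consist of the closed edges and of the edges represented by $e_\tau$ for anchored $\tau$. An edge of the second kind is not closed, since $e_\tau$ has length at most $n-2$. It arises from at most four values of $\tau$ modulo $2n$. By Claim~\ref{Cl:Free},
\[
|B_0| \geq \kappa+\frac{2n-4\kappa-O(1)}{4}=\frac n2-O(1).
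\]

It remains to specify $B_0$ by $O(n)$ bits. First record which boundary edges are open and which are closed, and which $\tau \in (0,2n)$ are regular and which are anchored. For these $\tau$, the endpoints $u_\tau,v_\tau$ lie in $[-n,2n]$. Removing the open edges splits this interval into $O(n)$ pieces. By Claim~\ref{Cl:Monotone}, the piece that contains $v_\tau$ is a monotone function of the regular $\tau$, and so is the piece that contains $u_\tau$. Two such functions can be recorded by $O(n)$ bits. Each piece has only $O(1)$ vertices that lie on a boundary edge that is not closed. Hence for each anchored $\tau$, $O(1)$ more bits determine one endpoint of $e_\tau$ and its sum $\tau \pm \hf$, and thus $e_\tau$ itself.
\end{proof}

\subsection{Blockers with many free edges}

\begin{proposition}\label{Prop:Layers}
If $2 \leq d \leq n/100$, then $b(n,k) \geq (n/d)^{(d-1)n/2}\,2^{-O(dn)}$.
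\end{proposition}

\begin{proof}
Each of our blockers consists of $d$ layers of about $n/2$ edges. The first layer is a boundary path, and the others consist of diagonals between vertices of that path.

\mn \textbf{The definition of the layers}

\medskip For $1 \leq j \leq d$, put
\[
m_j=5(d+1-2j)+\begin{cases} \lceil n/2 \rceil, & j \leq \lceil d/2 \rceil,\\ \lfloor n/2 \rfloor, & j>\lceil d/2 \rceil. \end{cases}
\]
Then $\sum_j m_j=\lceil nd/2 \rceil$, $m_j+m_{d+1-j} \geq n$, $m_{j-1}-m_j \geq 10$, and $0.45n \leq m_j \leq 0.55n$. Let $c=m_1$, and define
\[
S_j=\{c-m_j+1,\,c-m_j+3,\ldots,c+m_j-1\}, \quad \rho(s)=\min(s,2c-s), \quad h(s)=5+\frac{\rho(s)}{10d}.
\]
Layer $j$ consists of $m_j$ arcs: for each $s \in S_j$, one arc of sum $s$ and length $\lambda_j(s)$. We put $\lambda_1(s)=1$, so that layer $1$ is the boundary path $\langle 0,\ldots,c \rangle$. For $j \geq 2$ we choose arbitrary integers $\lambda_j(s) \equiv s \pmod 2$ with
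\begin{equation}\label{Eq:Choice}
(j-1)h(s) \leq \lambda_j(s) \leq jh(s)-3.
\end{equation}

On $S_j$ we have $\rho(s) \geq 10j-9$. Hence, for $j \geq 2$,
\[
\lambda_j(s) \leq 5j-3+\rho(s)/10 \leq \min(\rho(s)-2,\ n/9).
\]
In particular, the arcs of these layers lie in $[1,c-1]$. Moreover, \eqref{Eq:Choice} implies that for $j \geq 2$,
\begin{equation}\label{Eq:Separation}
\lambda_{j-1}(s') \leq \lambda_j(s)-2 \qquad \mbox{whenever } s \in S_j,\ s' \in S_{j-1},\ |s-s'| \leq 3.
\end{equation}
Let $B$ be the set of edges represented by the arcs of all layers. For a fixed sum, the ranges of lengths allowed in different layers are disjoint. So $|B|=\lceil nd/2 \rceil$, and different choices give different sets $B$.

\mn \textbf{$B$ is a blocking set}

\medskip The zig-zag $Z_\tau$ contains one arc of layer $j$ if $|\tau-c|<m_j$, and none otherwise. For $|\tau-c|<n$, let $F(\tau,\lambda)$ be the number of layers that have an arc of length at most $\lambda$ on $Z_\tau$. Extend $F$ to all rooted arcs with period $2n$ in $\tau$. Clearly, $F$ vanishes on arcs of length $0$ and satisfies (P2).

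\begin{claim}\label{Cl:F}
The function $F=(L,R)$ has the following properties.
\begin{enumerate}
\item If $|\tau-\tau'| \leq 2$ and $|\lambda-\lambda'| \leq 2$, then $F(\tau,\lambda) \leq F(\tau',\lambda')+1$.
\item If $\{u,u+1\} \in H$, then $L(u,x) \leq L(u+1,x)$ and $R(x,u+1) \leq R(x,u)$, whenever the arcs involved have length at most $n/2+2$.
\item If $A$ and $A^c$ both have length at least $n/9$, then $F(A)+F(A^c) \geq d$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{Cl:F}]
(1) We may assume that $|\tau-c|<n$. Suppose that a layer $j \geq 2$ is counted in $F(\tau,\lambda)$. Then $|\tau'-c|<m_j+2<m_{j-1}$, so $Z_{\tau'}$ contains an arc of layer $j-1$. By~\eqref{Eq:Separation}, its length is at most $\lambda-2 \leq \lambda'$. Thus layer $j-1$ is counted in $F(\tau',\lambda')$.

(2) The construction is symmetric under the reflection $x \mapsto c-x$, so we treat only $L$. We may assume that $c-n \leq u \leq -1$. The left-rooted arcs $[u,x]$ and $[u+1,x]$ have coordinates $(\tau,\lambda)$ and $(\tau+1,\lambda-1)$, where $\tau=2u+\lambda+\hf$. Hence $2c-2n<\tau \leq (n+1)/2$. If $\tau<0$, then $F(\tau,\lambda)=0$ and there is nothing to prove.

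Let $\tau>0$, and suppose that layer $j$ is counted in $F(\tau,\lambda)$. Then $c-m_j<\tau+1<c$, so $Z_{\tau+1}$ contains an arc $e$ of layer $j$. We show that $e \subset [u+1,x]$. The arcs of $Z_{\tau+1}$ are nested. If $j \geq 2$, the inclusion follows from $e \subset [1,c-1]$ and $u+1 \leq 0$. If $j=1$, then $e$ has length $1$, while $[u+1,x]$ has positive length since $\tau>0$ gives $x \geq -u \geq 1$. So layer $j$ is counted in $F(\tau+1,\lambda-1)$ as well.

(3) Let $A$ lie on $Z_\tau$, where $y=|\tau-c|<n$. All arcs of the layers have length at most $n/9$. So $F(A)$ is the number of $j$ with $y<m_j$, and $F(A^c)$ is the number of $j$ with $n-y<m_{d+1-j}$. Every $j$ is counted at least once, since $m_j+m_{d+1-j} \geq n$ and $y$ is not an integer.
\end{proof}

Let $\mathcal{S}$ consist of the rules (P1), (P2), the rules
\[
L(u,x) \leq L(u+i,x)+1 \quad (i=1,2), \qquad L(u,x) \leq L(u+1,x) \quad (\{u,u+1\} \in H),
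\]
and the mirror images of the latter rules, for $R$. This set is closed under duality. In each of its rules, the coordinates of the two arcs differ by at most $2$. By Claim~\ref{Cl:F} and Observation~\ref{Obs:Fold}, the folding $\widehat F$ satisfies $\mathcal{S}$.

The rules of $\mathcal{S}$ imply (P3). For $v-u=1$ this is immediate. For $v-u \geq 2$, combine one rule with $i=2$ and $v-u-2$ rules with $i=1$. Thus $\widehat F$ is a balanced potential for $B$. By Proposition~\ref{Prop:Balanced} and Observation~\ref{Obs:Perles}, $B$ is a blocker.

\mn \textbf{The number of choices}

\medskip Condition~\eqref{Eq:Choice} allows at least $\rho(s)/(20d)$ values of $\lambda_j(s)$ of the required parity. For $j \geq 2$, the $i$-th smallest of the $m_j$ numbers $\rho(s)$, $s \in S_j$, is at least $i$. So there are at least $m_j!/(20d)^{m_j} \geq (n/(130d))^{m_j}$ choices for layer $j$. Finally,
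\[
(d-1)n/2-5d \leq m_2+\ldots+m_d \leq dn \qquad \mbox{and} \qquad (n/d)^{5d} \leq 2^{5n}.
\]
The proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Count}}

If $k=1$, there is one blocker. If $k=n-1$, the descriptions in~\cite{KP16,KP18} specify a blocker by $O(1)$ parameters and at most two monotone sequences of integers in $[0,n]$, so there are $2^{O(n)}$ blockers. Assume from now on that $t \geq 2$.

\mn \emph{The upper bound.} A set of $N$ elements has at most $(eN/s)^s$ subsets of size at most $s$, for $1 \leq s \leq N$. If $t=k$, apply this to the complement of the blocker, with $N=n^2$ and $s=(k-1)n/2$. If $t=d$, first choose the subset given by Proposition~\ref{Prop:Rigid}, and then the remaining edges, with $s=(d-1)n/2+O(1)$. In both cases we get $b(n,k) \leq (n/t)^{(t-1)n/2}\,2^{O(tn)}$.

\mn \emph{The lower bound.} If $t>n/100$, the main term is $O(tn)$ and there is nothing to prove. If $d \leq n/100$, use Proposition~\ref{Prop:Layers}. If $k \leq n/100$, use Proposition~\ref{Prop:Bands} with all $w_i$ equal to $w=\lfloor n/(10k) \rfloor$. Condition~\eqref{Eq:Bands} holds, since $a \geq d/2-n/10 \geq n/5 \geq 4w$. For $N \geq w$, we can split $\{0,\ldots,N-1\}$ into intervals with between $w/2$ and $w$ elements and permute each of them freely. This gives $\Pi(N,w) \geq (w/(2e))^N$, and hence
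\[
b(n,k) \geq \Big(\frac{w}{2e}\Big)^{\lfloor (k-1)n/2 \rfloor} \geq (n/k)^{(k-1)n/2}\,2^{-O(kn)}.
\]

\mn \emph{The order of magnitude.} The formula just proved gives $\log b(n,k)=\Theta(tn\log(n/t))$ when $n/t$ exceeds a suitable constant. Otherwise $\log(n/t)=\Theta(1)$, and we have to show that $\log b(n,k)=\Omega(tn)$. As $n$ is large, we have $t \geq 20$. In Proposition~\ref{Prop:Bands}, take $w_i=2$ if $\min(i,k-i) \leq t/10$, and $w_i=1$ otherwise. Then $a \geq t/2-t/5 \geq 6$, so~\eqref{Eq:Bands} holds. Since $\Pi(n,2) \geq 2^{\lfloor n/2 \rfloor}$, we get $\log b(n,k) \geq \lfloor n/2 \rfloor \lfloor t/10 \rfloor$, as required. \qed

\end{document}
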